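\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{appendix}
\usepackage[colorlinks]{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gap}{Gap}

\title{The Optimal Geometric Rate of Convergence of Random Walk Metropolis-Hastings: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

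\begin{document}
\maketitle

\begin{abstract}
For a smooth, strongly log-concave target on $\R^p$ with condition number $\kappa$, the best known general bound on the relaxation time of random walk Metropolis-Hastings is of order $p\kappa$, and there are targets for which no linear preconditioner reduces $\kappa$. It is shown that the order $p\kappa$ can nevertheless always be improved. If the proposal mixes a Gaussian matched to the target covariance with a small isotropic Gaussian, then the chain is geometrically ergodic with $1-\rho\ge c/(p\sqrt\kappa+\kappa)$. Conversely, for $\kappa\le p^2$ there are targets on which every symmetric proposal has $1-\rho\le C/(p\sqrt\kappa)$. The worst-case rate of the optimally tuned algorithm is thus determined, up to universal constants, throughout the range $1\le\kappa\le p^2$.

The main new tool is a reverse Cram\'er--Rao inequality: the trace of the product of the covariance and Fisher information matrices is at most $Cp\sqrt\kappa$. It is proved in a weighted form by stochastic localization and the recent Kannan--Lov\'asz--Simonovits theorem.

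The results are applied to Bayesian generalized linear models, including logistic regression.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random walk Metropolis-Hastings (RWMH) \cite{metr,hast} is among the most widely used Markov chain Monte Carlo methods, in part because each step requires only one evaluation of the target density. The length of run needed for reliable estimation is governed by the geometric rate of convergence. If $P$ is the Markov kernel and $F$ is the target distribution on $\R^p$, this is the best $\rho$ for which
\begin{equation}\label{eq:ge}
\|P^n(x,\cdot)-F\|_{TV}\le M(x)\rho^n\qquad\text{for all }x\in\R^p,\ n\ge1,
\end{equation}
with $M$ finite. When $\rho<1$ a central limit theorem holds for square integrable functions, and the number of steps per effectively independent draw is at most $2/(1-\rho)$.

The classical theory gives conditions under which $\rho<1$ \cite{meng,robe96,jarn}. Bhattacharya and Jones \cite{bj} asked how $\rho$ can be constrained explicitly from both sides, and how it depends on the target and the proposal. Their upper bounds come from one-step drift and minorization, a method known to be very conservative in high dimension \cite{qinh}. Polynomial bounds are available when $-\log f$ is $m$-strongly convex and $L$-smooth, where $f$ is the density of $F$. Put $\kappa=L/m$. Following earlier mixing time bounds \cite{dwiv}, Andrieu, Lee, Power and Wang \cite{alpw} proved that a tuned isotropic Gaussian proposal has
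\begin{equation}\label{eq:alpw}
1-\rho\ge \frac{c}{p\kappa}.
\end{equation}

In practice the proposal is adapted to the shape of the target \cite{haar,robe09}, and the basic question is how much this can gain in general. Existing guarantees for preconditioning proceed by reducing $\kappa$ and then applying bounds such as \eqref{eq:alpw} \cite{hird,hmn}. However, Hird and Livingstone \cite{hird} exhibited targets with arbitrarily large $\kappa$ for which no linear change of variables reduces it. Improvements from $\kappa$ to $\sqrt\kappa$ have instead been associated with momentum and nonreversibility \cite{cao,bou}.

It is shown here that RWMH itself attains the square root. For every target in the class there is a proposal, a mixture of two Gaussians, with
\[
1-\rho\ge\frac{c}{p\sqrt\kappa+\kappa}.
\]
The details are given in Theorem~\ref{thm:upper}. The bound holds from every starting point, requires no further structure, and contains no logarithmic factors. It is also best possible when $\kappa\le p^2$: there is a target on which no symmetric proposal, whether heavy-tailed, sparse or multiscale, does better by more than a constant factor. The details are given in Theorems~\ref{thm:lower} and~\ref{thm:minimax}.

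The reason for the improvement is that the usable step size is determined by the average curvature of $-\log f$ rather than by its maximum. Measured on the scale of the target covariance, the maximum curvature can be as large as $\kappa$, but the average is at most $C\sqrt\kappa$. This is the content of Theorem~\ref{thm:fisher}. A weighted version of the same inequality shows that the chain quickly leaves the regions where the curvature is atypically large.

Several existing ideas are used. The proofs depend on the Kannan--Lov\'asz--Simonovits (KLS) theorem, recently established by Bizeul, Klartag and Lehec \cite{bkl} through a criterion of Song and Zhang, and on Eldan's stochastic localization \cite{eldan}. The closest relatives of the coupling behind Theorem~\ref{thm:fisher} are comparisons between log-concave and Gaussian vectors \cite{el,biz,braz}. Those comparisons necessarily carry a logarithmic factor or an additive error. Both are avoided here by letting the localization follow the volatility of the martingale being compared. The analysis of the region of good acceptance adapts the conductance method and the log-concavity of local conductance \cite{ls,kls97,lv}.

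The paper is organized as follows. Section~\ref{sec:upper} defines the algorithm and gives the upper bound on $\rho$. Section~\ref{sec:glm} treats Bayesian generalized linear models, and Section~\ref{sec:lower} gives lower bounds on $\rho$ and the resulting minimax rate. Proofs are in the appendices.

\section{The Geometric Rate of RWMH}
\label{sec:upper}

Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line. The Euclidean, operator and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$, and $Z$ is a standard Gaussian vector.

Let $F$ have density $f=e^{-U}$ and covariance matrix $\Sigma$, and let $Q$ be a probability measure on $\R^p$ that is invariant under $z\mapsto-z$. From $x$, the RWMH chain proposes $y=x+z$ with $z\sim Q$ and accepts with probability $\alpha(x,y)=1\wedge f(y)/f(x)$. Its kernel $P$ is reversible, with Dirichlet form
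\[
\cE(g)=\frac12\iint\{g(x+z)-g(x)\}^2\,\{f(x)\wedge f(x+z)\}\,dx\,Q(dz)
\]
and spectral gap $\Gap(P)=\inf_g\cE(g)/\Var_F(g)$, the infimum being over nonconstant $g\in\mathbb L_2(F)$. Write $\cE_S$ for the Dirichlet form when $Q=N(0,S)$. Let $\rho(F,Q)$ be the infimum of those $\rho\in(0,1]$ for which \eqref{eq:ge} holds with some finite $M$.

\begin{assumption}\label{assm:target}
There are $0<m\le L$ such that $U(x)-m\|x\|^2/2$ and $L\|x\|^2/2-U(x)$ are convex. Set $\kappa=L/m$.
\end{assumption}

Thus $\nabla U$ is Lipschitz and $mI\preceq\nabla^2U\preceq LI$ almost everywhere.

\begin{assumption}\label{assm:prop}
The proposal is
\begin{equation}\label{eq:proposal}
Q=\frac12N(0,h\Gamma)+\frac12N\Big(0,\frac{I}{Lp}\Big),\qquad 0<h\le\frac{c_0}{p\sqrt\kappa+\kappa},
\end{equation}
where $\beta^{-1}\Sigma\preceq\Gamma\preceq\Sigma$ for some $\beta\ge1$, and $c_0\in(0,1]$ is a sufficiently small universal constant.
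\end{assumption}

Apart from the scales and weights, \eqref{eq:proposal} is the mixture used in the adaptive Metropolis algorithm of Roberts and Rosenthal \cite{robe09}. Let $q$ denote its density.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{assm:target} and~\ref{assm:prop}, $P$ is a positive operator on $\mathbb L_2(F)$ with $\Gap(P)\ge ch/\beta$, and \eqref{eq:ge} holds with
\[
\rho=1-\frac{ch}{\beta},\qquad M(x)=1+\sqrt{\frac{7q(0)}{f(x)}}.
\]
In particular, the largest permitted $h$ gives $1-\rho(F,Q)\ge c/\{\beta(p\sqrt\kappa+\kappa)\}$.
\end{theorem}
\begin{proof}
The result follows from Propositions~\ref{prop:good} and~\ref{prop:bad} below; see Appendix~\ref{app:upper}.
\end{proof}

By the spectral theorem, the asymptotic variance of the ergodic average of any $g\in\mathbb L_2(F)$ is then at most $C\beta(p\sqrt\kappa+\kappa)\Var_F(g)$. For bounded $\beta$, this improves on \eqref{eq:alpw} by a factor of order $\min\{\sqrt\kappa,p\}$.

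\begin{remark}
The covariance is needed only to within a constant factor. For example, with high probability a multiple of the sample covariance of $Cp$ independent draws satisfies Assumption~\ref{assm:prop} with $\beta=3$ \cite{alpt}. The one-time cost of obtaining $\Gamma$ is not part of Theorem~\ref{thm:upper}.
\end{remark}

\subsection{A Reverse Cram\'er--Rao Inequality}

Let $\cI_F=\int\nabla U\nabla U^\T dF=\int\nabla^2U\,dF$ be the Fisher information matrix of $F$. The Cram\'er--Rao inequality and Assumption~\ref{assm:target} give $p\le\tr(\Sigma\cI_F)\le p\kappa$. The upper bound can be reduced by a factor of order $\sqrt\kappa$.

\begin{theorem}\label{thm:fisher}
Under Assumption~\ref{assm:target},
\[
\tr(\Sigma\cI_F)\le Cp\sqrt\kappa .
\]
More generally, for every bounded Lipschitz function $\psi$,
\begin{equation}\label{eq:hardy}
\int\ip{\nabla U}{\Sigma\nabla U}\,\psi^2\,dF\le C\sqrt\kappa\left(p\int\psi^2dF+\frac1m\int\|\nabla\psi\|^2dF\right).
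\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fisher}.
\end{proof}

\subsection{The Two Components of the Proposal}

For a positive definite matrix $S$ and $\xi\sim N(0,S)$, define the region in which a proposed move rarely changes the density by much,
\[
\cG_S=\big\{x:\Pr(|U(x+\xi)-U(x)|>1)\le1/16\big\}.
\]
The first component of \eqref{eq:proposal} mixes rapidly on this region, even though the region need not be convex.

\begin{proposition}\label{prop:good}
Let $f$ be positive and log-concave, and suppose $\Sigma\preceq\tau S$ with $\tau\ge1$. If $F(\cG_S)\ge1/2$, then for every bounded measurable $g$ there is $a\in\R$ such that
\[
\int_{\cG_S}(g-a)^2dF\le C\tau\,\cE_S(g).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:good}.
\end{proof}

The second component removes the chain from the complement in about $\kappa$ steps. This is a factor of $p$ less than the bound \eqref{eq:alpw} on its relaxation time.

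\begin{proposition}\label{prop:bad}
Let Assumptions~\ref{assm:target} and~\ref{assm:prop} hold, and write $\cG=\cG_{h\Gamma}$ and $\cE_0=\cE_{I/(Lp)}$. Then $F(\cG^c)\le1/8$ and, for every bounded measurable $g$,
\[
\int_{\cG^c}g^2dF\le\frac12\int g^2dF+C\kappa\,\cE_0(g).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:bad}.
\end{proof}

\section{Application to Bayesian Generalized Linear Models}
\label{sec:glm}

Consider a canonical generalized linear model with design matrix $\mathbf X$, having rows $x_1^\T,\ldots,x_n^\T$, and prior $N(0,\Lambda)$. The posterior is
\[
f(\theta\mid y,\mathbf X)\propto\exp\Big\{\sum_{i=1}^n\big(y_ix_i^\T\theta-b(x_i^\T\theta)\big)-\frac12\theta^\T\Lambda^{-1}\theta\Big\}.
\]

\begin{proposition}\label{prop:glm}
Suppose $0\le b''\le B$ and set $\kappa=1+B\lambda_{\max}(\Lambda^{1/2}\mathbf X^\T\mathbf X\Lambda^{1/2})$. Let $\Gamma$ be as in Assumption~\ref{assm:prop} and let $h=c_0/(p\sqrt\kappa+\kappa)$. Then, for every response vector $y$, RWMH with proposal $\frac12N(0,h\Gamma)+\frac12N(0,\Lambda/(\kappa p))$ satisfies
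\[
1-\rho\ge\frac{c}{\beta(p\sqrt\kappa+\kappa)}.
\]
\end{proposition}
\begin{proof}
The law of $\Lambda^{-1/2}\theta$ satisfies Assumption~\ref{assm:target} with $m=1$ and $L=\kappa$. Apply Theorem~\ref{thm:upper} in these coordinates.
\end{proof}

\subsection{Bayesian Logistic Regression}

Here $B=1/4$. With a full-rank design and the prior covariance $\Lambda=n(\mathbf X^\T\mathbf X)^{-1}$, one has $\kappa=1+n/4$. For bounded $\beta$ the relaxation time is therefore at most
\[
C(p\sqrt n+n),
\]
whereas \eqref{eq:alpw} gives $Cpn$. When $n$ is proportional to $p$, the bound falls from order $p^2$ to order $p^{3/2}$. The same holds for the prior $N(0,I)$ if $\lambda_{\max}(\mathbf X^\T\mathbf X)\le Cn$. No approximate normality of the posterior is assumed, and the data may be linearly separable.

\section{Convergence Lower Bounds for General Proposals}
\label{sec:lower}

Let $\mathcal F(p,\kappa)$ be the class of distributions on $\R^p$ satisfying Assumption~\ref{assm:target} with $L/m\le\kappa$. In this section $Q$ is any symmetric probability measure. It may depend on $F$, and it need not have a density or any moments.

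\begin{theorem}\label{thm:lower}
For all $p\ge1$ and $\kappa\ge1$ there is $F\in\mathcal F(p,\kappa)$ such that, for every symmetric $Q$,
\[
1-\rho(F,Q)\le\Gap(P)\le\frac{C}{p\min\{\sqrt\kappa,p\}}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Product targets cannot serve here, since single-coordinate proposals exploit their structure. The target used is a Gaussian confined by steep walls whose normal vectors are in general position, so that every direction of motion meets many walls. Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the minimax rate.

\begin{theorem}\label{thm:minimax}
For all $p\ge1$ and $1\le\kappa\le p^2$,
\[
\frac{c}{p\sqrt\kappa}\le\inf_{F\in\mathcal F(p,\kappa)}\ \sup_{Q\ \mathrm{symmetric}}\{1-\rho(F,Q)\}\le\frac{C}{p\sqrt\kappa}.
\]
\end{theorem}
\begin{proof}
Take $\Gamma=\Sigma$ in Theorem~\ref{thm:upper}, note that $\kappa\le p\sqrt\kappa$, and use Theorem~\ref{thm:lower}.
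\end{proof}

The square root requires both the mixture and the covariance information. The next result, whose proof uses test functions like those in \cite{alpw,lst}, shows that the order $p\kappa$ is essentially unavoidable if either is given up.

\begin{proposition}\label{prop:both}
Let $p\ge4$.
\begin{enumerate}
\item[(i)] If $\kappa\le p$, there is $F\in\mathcal F(p,\kappa)$ for which every proposal $N(0,S)$ has $\Gap(P)\le C(\log p)^2/(p\kappa)$.
\item[(ii)] For every $\kappa$, there is $F\in\mathcal F(p,\kappa)$ for which every spherically symmetric proposal has $\Gap(P)\le C/(p\kappa)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:both}.
\end{proof}

\section{Final Remarks}

For $\kappa\le p^2$, optimally tuned RWMH has worst-case relaxation time of order $p\sqrt\kappa$. In terms of density evaluations, this is the cost of about $\sqrt\kappa$ finite-difference gradients per effectively independent draw. Preconditioning is thus provably useful even for targets whose condition number it cannot reduce.

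Three limitations should be noted. The constants are universal but have not been computed. The factor $M(x)$ can be exponentially large in $p$, so the results concern the rate, the asymptotic variance and warm starts, and do not establish a burn-in of order $p\sqrt\kappa$ from a cold start. Finally, for $\kappa>p^2$ the minimax relaxation time is only shown to lie between $cp^2$ and $C\kappa$.

\begin{appendices}

\section{Proofs for Section~\ref{sec:upper}}

\subsection{Preliminary results}

The following known results are used.

\begin{enumerate}
\item[(F1)] \emph{KLS theorem} \cite[Theorem 1.1]{bkl}. There is a universal $C_P$ such that every log-concave probability measure $\nu$ with covariance at most $\sigma^2I$ satisfies $\Var_\nu(g)\le C_P\sigma^2\int\|\nabla g\|^2d\nu$ for locally Lipschitz $g$. Equivalently \cite{mil}, $\inf_a\int|g-a|\,d\nu\le C\sigma\int\|\nabla g\|\,d\nu$.
\item[(F2)] If $\nu$ satisfies Assumption~\ref{assm:target} with constants $(m',L')$, then $I/L'\preceq\operatorname{Cov}(\nu)\preceq I/m'$, and the quadratic Wasserstein distance satisfies
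\[
W_2(\mu,\nu)^2\le\frac1{m'^2}\int\Big\|\nabla\log\frac{d\mu}{d\nu}\Big\|^2d\mu.
\]
These follow from the Cram\'er--Rao, Brascamp--Lieb, Talagrand and logarithmic Sobolev inequalities \cite{bgl}. The upper bound on the covariance needs only strong convexity.
\item[(F3)] \emph{Pr\'ekopa's theorem.} Marginals of log-concave functions are log-concave.
\item[(F4)] \emph{Cheeger's inequality} \cite{law}. If a $\pi$-reversible kernel $K$ satisfies $\int_AK(x,A^c)\,\pi(dx)\ge\varphi\min\{\pi(A),\pi(A^c)\}$ for all $A$, then $\Gap(K)\ge\varphi^2/2$.
\end{enumerate}

Whenever Assumption~\ref{assm:target} is in force in this appendix, a translation and dilation are used to arrange that $F$ has mean zero, $m=1$ and $L=\kappa$. Then $\Sigma\preceq I$.

The first lemma shows that an isotropic log-concave vector can be correlated with any martingale of bounded volatility, however that volatility is distributed over directions.

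\begin{lemma}\label{lem:coupling}
Let $\nu$ be strongly log-concave with mean zero and identity covariance. Let $W$ be a standard Brownian motion in $\R^p$ with respect to some filtration. Let $K_t$ be a progressively measurable $p\times p$ matrix with $\|K_t\|_{op}\le k(t)$, where $k$ is deterministic and bounded and $\int_0^\infty k^2dt=\kappa$. Put $\cM=\int_0^\infty K_t\,dW_t$ and $\cI=\E\|\cM\|^2$. Then there is a random vector $Y$ on the same probability space such that
\[
\E\ip{Y}{\cM}\ge\frac{c\,\cI}{\sqrt\kappa},\qquad\E\|Y\|^2\le\frac{\cI}{\kappa},
\]
and $\E u(Y)\le\int u\,d\nu$ for every convex $u:\R^p\to[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\gamma=1+2C_P$, $\delta=1/(3\gamma)$ and $\Xi_t=\delta K_t/\sqrt\kappa$. Define probability measures
\[
\nu_t(dx)\propto\exp\{\ip{\eta_t}{x}-\ip{x}{\Theta_tx}/2\}\,\nu(dx),
\]
with mean $a_t$ and covariance $A_t$, by $\eta_0=0$, $\Theta_0=0$ and
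\[
d\eta_t=\Xi_t\,dW_t+\Xi_t\Xi_t^\T a_t\,dt,\qquad d\Theta_t=\Xi_t\Xi_t^\T dt .
\]
By strong log-concavity, all tilts of this form have uniformly bounded covariance. Hence $a_t$ is a uniformly Lipschitz function of $\eta_t$, and the equation has a unique strong solution. It\^o's formula gives the usual identities of stochastic localization \cite{eldan}:
\begin{gather*}
d\nu_t(x)=\nu_t(x)\ip{x-a_t}{\Xi_t\,dW_t},\qquad da_t=A_t\Xi_t\,dW_t,\\
dA_t=\sum_{j=1}^pT_{j,t}\,dW^j_t-A_t\Xi_t\Xi_t^\T A_t\,dt,
\end{gather*}
where $T_{j,t}=\int(x-a_t)(x-a_t)^\T\ip{x-a_t}{\Xi_te_j}\,\nu_t(dx)$.

If $X$ is isotropic and log-concave and $T=\E[XX^\T\ip{X}{v}]$, then (F1) gives
\[
\|T\|_{HS}^2=\E[\ip{X}{v}\ip{X}{TX}]\le\|v\|\,\{\Var\ip{X}{TX}\}^{1/2}\le2\sqrt{C_P}\,\|v\|\,\|T\|_{HS}.
\]
Applying this to the isotropic image of $\nu_t$, with $v=A_t^{1/2}\Xi_te_j$, and summing over $j$ yields
\[
\sum_j\|A_t^{-1/2}T_{j,t}A_t^{-1/2}\|_{HS}^2\le4C_P\tr(\Xi_t^\T A_t\Xi_t).
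\]
Consider $\Phi_t=\tr A_t-\log\det A_t-p$, which is nonnegative and vanishes at $t=0$. Its drift is
\begin{align*}
&-\|A_t\Xi_t\|_{HS}^2+\tr(\Xi_t^\T A_t\Xi_t)+\frac12\sum_j\|A_t^{-1/2}T_{j,t}A_t^{-1/2}\|_{HS}^2\\
&\qquad\le-\|A_t\Xi_t\|_{HS}^2+\gamma\|A_t\Xi_t\|_{HS}\|\Xi_t\|_{HS}\le-\frac12\|A_t\Xi_t\|_{HS}^2+\frac{\gamma^2}2\|\Xi_t\|_{HS}^2 .
\end{align*}
Stopping and Fatou's lemma give, for all $t$,
\begin{equation}\label{eq:potential}
\E\Phi_t+\frac12\E\int_0^t\|A_s\Xi_s\|_{HS}^2ds\le\frac{\gamma^2\delta^2\cI}{2\kappa}=\frac{\cI}{18\kappa}.
\end{equation}
Thus $a_t$ converges almost surely and in $\mathbb L_2$ to a limit $Y$ with $\E\|Y\|^2\le\cI/\kappa$. For each $x$ the density $\nu_t(x)$ is a nonnegative local martingale. Jensen's inequality therefore gives $\E u(a_t)\le\E\int u\,d\nu_t\le\int u\,d\nu$, and Fatou's lemma extends this to $Y$.

Let $n_t$ be the number of eigenvalues of $A_t$ below $1/2$. Each contributes more than $1/6$ to $\Phi_t$, so \eqref{eq:potential} gives $\E n_t\le\cI/(3\kappa)$. Also
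\[
\tr(K_t^\T A_tK_t)\ge\frac12\big\{\|K_t\|_{HS}^2-k(t)^2n_t\big\}.
\]
By the It\^o isometry,
\[
\E\ip{Y}{\cM}=\frac{\delta}{\sqrt\kappa}\,\E\int_0^\infty\tr(K_t^\T A_tK_t)\,dt\ge\frac{\delta}{2\sqrt\kappa}\Big(\cI-\frac{\cI}3\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fisher}}
\label{app:fisher}

Replacing $\psi$ by $(\psi^2+\varepsilon)^{1/2}$ and letting $\varepsilon\to0$ at the end, assume that $\psi$ is bounded away from zero. Normalize so that $\mu=\psi^2F$ is a probability measure. Let $X\sim\mu$, $\zeta=\nabla\log\psi^2$ and
\[
J=\E\|\zeta(X)\|^2=4\int\|\nabla\psi\|^2dF.
\]
The claim is that
\begin{equation}\label{eq:hardy2}
\E\ip{\nabla U(X)}{\Sigma\nabla U(X)}\le C\sqrt\kappa\,(p+J).
\end{equation}

\emph{Step 1: the score is nearly a martingale.} Let $B$ be a Brownian motion independent of $X$ and put $\theta_t=tX+B_t$. Define
\[
F_t(dx)\propto\exp\{\ip{\theta_t}{x}-t\|x\|^2/2\}\,F(dx),
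\]
with mean $b_t$ and covariance $\Sigma_t$. Given $(\theta_s)_{s\le t}$, the law of $X$ is $\mu_t\propto\psi^2F_t$. Let $m_t$ be its mean and set $v_t=m_t-b_t$. The innovation $W_t=\theta_t-\int_0^tm_s\,ds$ is a Brownian motion in the filtration of $\theta$.

The measure $F_t$ satisfies Assumption~\ref{assm:target} with constants $(1+t,\kappa+t)$. Hence (F2) and the tower property give
\begin{equation}\label{eq:vt}
\E\|v_t\|^2\le\frac{J}{(1+t)^2},\qquad0\preceq H_t:=I-t\Sigma_t\preceq k(t)I,\qquad k(t)=\frac{\kappa}{\kappa+t}.
\end{equation}
Note that $\int_0^\infty k^2dt=\kappa$.

Integration by parts shows that $G_t:=\int\nabla U\,dF_t=\theta_t-tb_t$, with $G_0=0$. It\^o's formula gives $db_t=\Sigma_t(d\theta_t-b_t\,dt)$, and so
\[
dG_t=H_t(d\theta_t-b_t\,dt)=H_t\,dW_t+H_tv_t\,dt.
\]
Moreover,
\[
\|G_t-\nabla U(X)\|\le\kappa\big\{\sqrt{p/(1+t)}+\|v_t\|+\|m_t-X\|\big\},
\]
and $\E\|m_t-X\|^2\le\E\|\theta_t/t-X\|^2=p/t$. Thus $G_t\to\nabla U(X)$ in $\mathbb L_2$, and
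\[
\nabla U(X)=\cM_0+\cD,\qquad\cM_0=\int_0^\infty H_t\,dW_t,\qquad\cD=\int_0^\infty H_tv_t\,dt.
\]
Since $k(t)\le k(t)^{1/4}\le\kappa^{1/4}(1+t)^{-1/4}$, Minkowski's inequality and \eqref{eq:vt} give
\begin{equation}\label{eq:drift}
\E\|\cD\|^2\le16\sqrt\kappa\,J.
\end{equation}

\emph{Step 2: coupling.} Apply Lemma~\ref{lem:coupling} to the image of $F$ under $\Sigma^{-1/2}$, with $K_t=\Sigma^{1/2}H_t$. Then $\cI=\E\ip{\cM_0}{\Sigma\cM_0}$. The vector $Y'=\Sigma^{1/2}Y$ satisfies
\begin{equation}\label{eq:Yprime}
\E\ip{Y'}{\cM_0}\ge\frac{c\,\cI}{\sqrt\kappa},\qquad\E\|Y'\|^2\le\frac{\cI}{\kappa},\qquad\E U(Y')\le\int U\,dF.
\end{equation}

\emph{Step 3: convexity.} If $x^*$ minimizes $U$, then
\[
\int U\,dF-U(x^*)\le\int\ip{x-x^*}{\nabla U(x)}\,F(dx)=p.
\]
By (F2), $(\E\|X\|^2)^{1/2}\le\sqrt p+\sqrt J$. Integration by parts therefore gives
\[
\E\ip{X}{\nabla U(X)}=p+\E\ip{X}{\zeta(X)}\le2(p+J).
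\]
Convexity of $U$ and the last inequality in \eqref{eq:Yprime} now yield
\[
\E\ip{Y'}{\nabla U(X)}\le\E U(Y')-\E U(X)+\E\ip{X}{\nabla U(X)}\le3(p+J).
\]
Write $w=\cI/\sqrt\kappa$. From \eqref{eq:drift} and \eqref{eq:Yprime},
\[
cw\le\E\ip{Y'}{\nabla U(X)}-\E\ip{Y'}{\cD}\le3(p+J)+4\sqrt{wJ}.
\]
Hence $w\le C(p+J)$. The left side of \eqref{eq:hardy2} is at most $2\cI+2\E\|\cD\|^2$, which proves \eqref{eq:hardy2} and \eqref{eq:hardy}. The first assertion of the theorem is the case $\psi=1$. \qed

\subsection{Proof of Proposition~\ref{prop:good}}
\label{app:good}

By a linear change of variables, assume $S=2I$, so that $\Sigma\preceq2\tau I$. Let $\phi$ be the standard Gaussian density, and define the local quantile
\[
V(y)=\inf\{t:\Pr(U(y+Z)\le t)\ge7/8\}.
\]
By (F3), the map $(y,t)\mapsto\Pr(U(y+Z)\le t)$ is log-concave. The epigraph of $V$ is one of its superlevel sets, so $V$ is convex. Also $V\ge U$, because convexity gives $\Pr(U(y+Z)<U(y))\le1/2$.

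Let $\nu_y$ be $N(y,I)$ conditioned on $\{U\le V(y)+1\}$, an event of probability at least $7/8$. Put $z_0=\int e^{-V}\le1$ and $\nu(dy)=z_0^{-1}e^{-V(y)}dy$. Let $(X,Y)$ have law $\nu(dy)\nu_y(dx)$, and let $\pi$ be the density of $X$.

\emph{Step 1: $\pi$ dominates $f$ on $\cG_S$.} Fix $x\in\cG_S$ and draw $y\sim N(x,I)$. Then $y+Z\sim N(x,2I)$. By Markov's inequality, with probability at least $1/2$ the point $y$ satisfies
\[
\Pr(|U(y+Z)-U(x)|>1\mid y)\le1/8,
\]
and for such $y$ one has $|V(y)-U(x)|\le1$. Consequently
\begin{equation}\label{eq:dominate}
z_0\,\pi(x)\ge\int e^{-V(y)}\phi(x-y)\mathbf 1\{U(x)\le V(y)+1\}\,dy\ge\frac{f(x)}{2e},\qquad x\in\cG_S.
\end{equation}
In particular $z_0\ge1/(4e)$. Since $e^{-V}\le f$, the log-concave measure $\nu$ has covariance at most $\Sigma/z_0\preceq C\tau I$.

\emph{Step 2: comparison with the Dirichlet form.} The $N(0,2I)$ density at $x'-x$ equals $\int\phi(x-y)\phi(x'-y)\,dy$. For each $y$, restrict $x$ and $x'$ to $\{U\le V(y)+1\}$, where $f(x)\wedge f(x')\ge e^{-V(y)-1}$. This gives
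\begin{equation}\label{eq:compare}
\cE_S(g)\ge\frac{49}{64e}\int e^{-V(y)}\Var_{\nu_y}(g)\,dy=\frac{49z_0}{64e}\,\E\Var\{g(X)\mid Y\}.
\end{equation}

\emph{Step 3: conductance.} The last expectation is the Dirichlet form of the $\pi$-reversible kernel that draws $Y$ given $X$ and then a new $X$ given $Y$. Fix a measurable set $A$ and put $r(y)=\nu_y(A)$. The stationary flow from $A$ to $A^c$ is $\mathrm{fl}(A)=\int r(1-r)\,d\nu$.

Let $B_0=\{r\le1/4\}$, $B_1=\{r\ge3/4\}$ and $B_2=(B_0\cup B_1)^c$. Replacing $A$ by $A^c$ if necessary, assume $\nu(B_1)\le\nu(B_0)$. Since
\[
\|\nu_y-\nu_{y'}\|_{TV}\le\frac14+\frac12\|y-y'\|,
\]
the sets $B_0$ and $B_1$ are at distance at least $1/2$. The second inequality in (F1), applied to the function $1\wedge2\operatorname{dist}(\cdot,B_0)$, gives $\nu(B_1)\le C\sqrt\tau\,\nu(B_2)$. Also $\nu(B_2)\le\frac{16}3\mathrm{fl}(A)$ and $\int_{B_0}r\,d\nu\le\frac43\mathrm{fl}(A)$. Therefore
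\[
\pi(A)=\int r\,d\nu\le C\sqrt\tau\,\mathrm{fl}(A),
\]
and (F4) gives $\Var_\pi(g)\le C\tau\,\E\Var\{g(X)\mid Y\}$. With $a=\int g\,\pi$, \eqref{eq:dominate} and \eqref{eq:compare} imply
\[
\int_{\cG_S}(g-a)^2dF\le2ez_0\Var_\pi(g)\le C\tau\,\cE_S(g).
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:bad}}
\label{app:bad}

The inequality is first established with a gradient in place of $\cE_0$. The next lemma also fixes the constant $c_0$.

\begin{lemma}\label{lem:badcont}
If $c_0$ is sufficiently small, then for every bounded Lipschitz $\psi$,
\[
\int_{\cG^c}\psi^2dF\le\frac18\left(\int\psi^2dF+\frac1p\int\|\nabla\psi\|^2dF\right).
\]
\end{lemma}
\begin{proof}
Take $\mu$, $X$, $\zeta$ and $J$ as in Appendix~\ref{app:fisher}. Let $S=h\Gamma$, so that $S\preceq h\Sigma\preceq hI$, and let $\xi\sim N(0,S)$ be independent of $X$. For a random vector $u$ write $[u]=(\E\ip{u}{Su})^{1/2}$. By \eqref{eq:hardy2},
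\[
a:=[\nabla U(X)]+[\zeta(X)]\quad\text{satisfies}\quad a^2\le Ch\sqrt\kappa\,(p+J).
\]
Put $\Delta=\nabla U(X+\xi)-\nabla U(X)$ and $R=\E\ip{\xi}{\Delta}$. Since $U$ is convex and $\kappa$-smooth, $\|\Delta\|^2\le\kappa\ip{\xi}{\Delta}$. As $h\kappa\le1$, this gives $[\Delta]\le\sqrt R$. Integrating by parts first in $\xi$ and then in $X$,
\[
R=\E\tr\{S\nabla^2U(X+\xi)\}=\E\ip{S\nabla U(X+\xi)}{\nabla U(X)-\zeta(X)}\le(a+\sqrt R)\,a.
\]
Hence $R\le3a^2$.

By convexity, $0\le U(X+\xi)-U(X)-\ip{\xi}{\nabla U(X)}\le\ip{\xi}{\Delta}$. Markov's inequality therefore gives
\[
\mu(\cG^c)\le16\Pr(|U(X+\xi)-U(X)|>1)\le16\big(4[\nabla U(X)]^2+2R\big)\le Ch\sqrt\kappa\,(p+J).
\]
Since $hp\sqrt\kappa\le c_0$, the right side is at most $Cc_0(1+J/p)$. The constant $C$ does not depend on $c_0$, so the lemma follows when $c_0$ is small enough.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every bounded measurable $g$ there is a bounded Lipschitz $\psi$ with
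\[
\int(g-\psi)^2dF\le C\cE_0(g),\qquad\int\|\nabla\psi\|^2dF\le C\kappa p\,\cE_0(g).
\]
\end{lemma}
\begin{proof}
The function $\psi$ will be an average of $g$ over moves that are not much uphill. Let $\phi_s$ be the $N(0,s^2I)$ density, and put $\sigma^2=1/(\kappa p)$ and $s^2=1/\{\kappa(p+1)\}$. Define
\[
n(x)=\frac{s\nabla U(x)}{(1+s^2\|\nabla U(x)\|^2)^{1/2}}.
\]
Then $\|n\|<1$, and $n$ is Lipschitz with constant $s\kappa\le1/s$. With $\chi(t)=(t\vee0)\wedge1$, set
\[
r_x(y)=\phi_s(y-x)^{1/2}\,\chi\big(1-\|n(x)\|^2-\ip{n(x)}{y-x}/s\big),\qquad k_x=\frac{r_x^2}{\int r_x^2\,dy}.
\]
One has $\int r_x^2\,dy\ge1/20$. Indeed, the argument of $\chi$ at $y=x+sZ$ is at least $1/2$ on the event $\ip{n}{Z}\le0$ when $\|n\|^2\le1/2$, and on the event $\ip{n}{Z}\le-1/2$ otherwise. The relevant event has probability at least $1/5$ in each case.

Where $k_x(y)>0$,
\[
\ip{\nabla U(x)}{y-x}=\frac{\ip{n(x)}{y-x}/s}{(1-\|n(x)\|^2)^{1/2}}\le1,
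\]
and so $\alpha(x,y)\ge\exp\{-1-\kappa\|y-x\|^2/2\}$. Furthermore,
\[
\phi_\sigma(u)e^{-\kappa\|u\|^2/2}=(1+1/p)^{-p/2}\phi_s(u)\ge e^{-1/2}\phi_s(u).
\]
It follows that $k_x(y)\le C\phi_\sigma(y-x)\alpha(x,y)$. Hence $D(x)=\int\{g(y)-g(x)\}^2k_x(y)\,dy$ satisfies $\int D\,dF\le C\cE_0(g)$.

Let $\psi(x)=\int g\,k_x\,dy$. Then $(g-\psi)^2\le D$, which gives the first claim.

For the second, differentiate $r_x(y)$ in $x$ along a unit vector $v$. Write $z=(y-x)/s$, and let $n'$ be the derivative of $n$ along $v$, so that $\|n'\|\le1/s$. The derivative of $r_x(y)$ is at most
\[
\phi_s(y-x)^{1/2}\left\{\frac{|\ip{v}{z}|}{2s}+|\ip{n'}{z}|+\frac3s\right\}
\]
in absolute value, and this has $\mathbb L_2(dy)$ norm at most $5/s$. Thus $x\mapsto r_x$ is $(5/s)$-Lipschitz into $\mathbb L_2(dy)$. By the lower bound on $\int r_x^2\,dy$, the map $x\mapsto\sqrt{k_x}$ is $(C/s)$-Lipschitz. Now
\[
\psi(x')-\psi(x)=\int\{g(y)-g(x)\}\big(\sqrt{k_{x'}}+\sqrt{k_x}\big)\big(\sqrt{k_{x'}}-\sqrt{k_x}\big)\,dy.
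\]
The Cauchy--Schwarz inequality shows that $\psi$ is Lipschitz and, on letting $x'\to x$, that $\|\nabla\psi(x)\|^2\le CD(x)/s^2$ almost everywhere. The second claim follows.
\end{proof}

Taking $\psi=1$ in Lemma~\ref{lem:badcont} gives $F(\cG^c)\le1/8$. For bounded $g$, take $\psi$ from Lemma~\ref{lem:smooth}. Then
\begin{align*}
\int_{\cG^c}g^2dF&\le\frac14\int\psi^2dF+\frac1{4p}\int\|\nabla\psi\|^2dF+2\int(g-\psi)^2dF\\
&\le\frac12\int g^2dF+C\kappa\,\cE_0(g),
\end{align*}
which proves Proposition~\ref{prop:bad}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

\emph{Spectral gap.} Let $g$ be bounded. Apply Proposition~\ref{prop:good} with $S=h\Gamma$ and $\tau=\beta/h$, and then apply Proposition~\ref{prop:bad} to $g-a$. Adding the two inequalities gives
\[
\int(g-a)^2dF\le\frac{C\beta}{h}\cE_{h\Gamma}(g)+\frac12\int(g-a)^2dF+C\kappa\,\cE_0(g).
\]
Since $\kappa\le\beta/h$ and $\cE=(\cE_{h\Gamma}+\cE_0)/2$, it follows that $\Var_F(g)\le C(\beta/h)\,\cE(g)$. Bounded functions are dense in $\mathbb L_2(F)$, so $\Gap(P)\ge ch/\beta$.

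\emph{Positivity.} As in \cite{bax}, put $g_t=g\mathbf 1\{f>t\}$. Because $q$ has a nonnegative Fourier transform,
\[
\int g\,Pg\,dF\ge\int_0^\infty\iint g_t(x)g_t(y)q(y-x)\,dx\,dy\,dt\ge0 .
\]
Hence the norm of $P$ on mean-zero functions is at most $\rho=1-ch/\beta$. Decreasing $c$ if necessary, assume $1-\rho\le1/14$.

\emph{Total variation.} Let $\alpha(x)$ be the probability of acceptance from $x$. Using only the second component of \eqref{eq:proposal}, and only increments $z$ with $\ip{\nabla U(x)}{z}\le0$, gives
\[
\alpha(x)\ge\frac14(1+1/p)^{-p/2}\ge\frac17.
\]
Let $\lambda_x$ be the law of the first accepted state. Then $d\lambda_x/dF\le7q(0)/f(x)$, and therefore
\[
\|\lambda_xP^j-F\|_{TV}\le\frac12\left\{\frac{7q(0)}{f(x)}\right\}^{1/2}\rho^j.
\]
With $r=1-\alpha(x)$,
\[
P^n(x,\cdot)=r^n\delta_x+\sum_{j=0}^{n-1}r^j\alpha(x)\,\lambda_xP^{n-1-j}.
\]
Since $\rho-r\ge\alpha(x)/2$, one has $r^n\le\rho^n$ and $\sum_jr^j\alpha(x)\rho^{n-1-j}\le2\rho^n$. This gives \eqref{eq:ge} with the stated $M$. \qed

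\section{Proofs for Section~\ref{sec:lower}}

\subsection{Preliminary results}

Define the overlap $\omega(z)=\int f(x)\wedge f(x+z)\,dx$.

\begin{lemma}\label{lem:overlap}
For every symmetric $Q$,
\[
1-\rho(F,Q)\le\Gap(P)\le\frac{\sup_z\|z\|^2\omega(z)}{2\tr\Sigma}.
\]
If $f$ is log-concave and $\omega(z)\le1-\varepsilon$ whenever $\|z\|=r$, then $\sup_z\|z\|^2\omega(z)\le r^2/\varepsilon^2$.
\end{lemma}
\begin{proof}
The first inequality is known \cite{robe01}, and a short argument is included. Suppose \eqref{eq:ge} holds. One may take $M$ measurable. If $g$ is bounded and supported on a set where $M$ is bounded, then $\bar g=g-\int g\,dF$ satisfies $\int\bar g\,P^{2n}\bar g\,dF=O(\rho^{2n})$. The spectral measure of $\bar g$ is thus carried by $[-\rho,\rho]$. Such $\bar g$ are dense among mean-zero functions, so $\Gap(P)\ge1-\rho$.

For the second inequality, sum over the coordinate functions $g_i(x)=x_i$ to obtain
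\[
\Gap(P)\tr\Sigma\le\sum_i\cE(g_i)=\frac12\int\|z\|^2\omega(z)\,Q(dz).
\]
Finally, $\omega$ is log-concave by (F3), and $\omega(0)=1$. Hence $\omega(z)\le e^{-\varepsilon\|z\|/r}$ for $\|z\|\ge r$, and the last claim follows.
\end{proof}

The walls are supplied by a standard random construction of Kashin type.

\begin{lemma}\label{lem:frame}
There are universal constants $K,p_0\in\mathbb N$ and $\delta>0$ with the following property. For $p\ge p_0$ there are unit vectors $a_1,\ldots,a_N\in\R^p$, $N=Kp$, such that for every unit vector $v$:
\begin{enumerate}
\item[(a)] $\sum_j\ip{a_j}{v}^2\le36K$;
\item[(b)] $|\ip{a_j}{v}|\ge\delta/(2\sqrt p)$ for all but at most $3p$ indices $j$;
\item[(c)] $|\ip{a_j}{v}|\ge16/\sqrt p$ for at least $p$ indices $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_1,\ldots,Z_N$ be independent standard Gaussian vectors. For fixed $K$, with probability tending to one as $p\to\infty$,
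\[
\sqrt p/2\le\|Z_j\|\le2\sqrt p\ \text{ for all }j,\qquad\sum_j\ip{Z_j}{u}^2\le9N\|u\|^2\ \text{ for all }u.
\]
Set $\delta=K^{-4}$ and take a $\delta/(3\sqrt K)$-net of the unit sphere with at most $(9K^{9/2})^p$ points. If $v_0$ is a net point nearest to $v$, then on the event above at most $p$ indices have $|\ip{Z_j}{v-v_0}|>\delta$.

For fixed $v_0$, the probability that at least $2p$ indices have $|\ip{Z_j}{v_0}|\le2\delta$ is at most
\[
\binom N{2p}(2\delta)^{2p}\le(e^2K^{-6})^p.
\]
Let $\varpi$ be the probability that a standard normal variable exceeds $33$ in absolute value. If $\varpi K\ge4$, Chernoff's bound shows that the probability that fewer than $2p$ indices have $|\ip{Z_j}{v_0}|\ge33$ is at most $e^{-\varpi Kp/8}$. For a sufficiently large universal $K$, both bounds tend to zero even after multiplication by the size of the net.

Hence, with positive probability, every unit $v$ has $|\ip{Z_j}{v}|\ge\delta$ for all but $3p$ indices, and $|\ip{Z_j}{v}|\ge32$ for at least $p$ indices. Take $a_j=Z_j/\|Z_j\|$.
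\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

The classes $\mathcal F(p,\kappa)$ increase with $\kappa$, so assume $\kappa\le p^2$. If $p<p_0$ or $\kappa<1+36K$, then $\kappa$ is bounded by a universal constant. In that case take $F=N(0,I)$, for which $\omega(z)\le e^{-\|z\|^2/8}$ and Lemma~\ref{lem:overlap} gives $\Gap(P)\le C/p$.

Otherwise put $\lambda=(\kappa-1)/(36K)\in[1,p^2]$ and define
\[
U(x)=\frac{\|x\|^2}2+\sum_{j=1}^Nw(\ip{a_j}{x})+\text{const},\qquad w(t)=\frac\lambda2(|t|-4)_+^2.
\]
By Lemma~\ref{lem:frame}(a), $F\in\mathcal F(p,\kappa)$. Let $X\sim F$ and $T_j=\ip{a_j}{X}$.

\emph{Step 1: the target is spread out.} \v{S}id\'ak's inequality \cite{sid} states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. It gives $\Pr(|\ip{a_j}{Z}|\le4\text{ for all }j)\ge2^{-N}$. Hence $f\le2^{Kp}$, and the entropy of $F$ is at least $-Kp\log2$. The entropy is also at most $\frac p2\log(2\pi e\tr\Sigma/p)$. Therefore
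\begin{equation}\label{eq:trace}
\tr\Sigma\ge cp.
\end{equation}

\emph{Step 2: each wall is rarely touched.} By (F3), the density of $T_j$ is proportional to $e^{-w(t)-t^2/2}\ell_j(t)$, where $\ell_j$ is even and log-concave, and so nonincreasing in $|t|$. Comparing with the mass of $[-4,4]$ shows that the density at $\pm(4+s)$ is at most $e^{-8}e^{-\lambda s^2/2}$ for $s\ge0$. Put $R_j=T_jw'(T_j)\ge0$. Integrating the density bound gives
\begin{equation}\label{eq:walls}
\E R_j\le\frac1{100},\qquad\E R_j^2\le C\sqrt\lambda,\qquad\E[T_j^2w''(T_j)]\le C\sqrt\lambda.
\end{equation}

\emph{Step 3: many walls are touched.} One has $\ip{X}{\nabla U(X)}=\|X\|^2+\sum_jR_j$, and this has mean $p$. A second integration by parts and \eqref{eq:walls} give
\begin{equation}\label{eq:second}
\E\ip{X}{\nabla U(X)}^2=p^2+p+\E\ip{X}{\nabla^2U(X)X}\le p^2+2p+CN\sqrt\lambda\le Cp^2.
\end{equation}
If $\|X\|\ge\sqrt p/2$, Lemma~\ref{lem:frame}(c) provides $p$ indices with $|T_j|\ge16\|X\|/\sqrt p\ge8$, and for each of them $R_j\ge T_j^2/2$. Thus $\sum_jR_j\ge\|X\|^2-p/4$ in all cases. Together with $\E\|X\|^2+\E\sum_jR_j=p$, this gives $\E\sum_jR_j\ge3p/8$.

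Fix a unit vector $v$ and let $\mathcal J$ be the set of indices satisfying the inequality in Lemma~\ref{lem:frame}(b). By \eqref{eq:walls},
\[
\E\sum_{j\in\mathcal J}R_j\ge\frac{3p}8-\frac{3p}{100}\ge\frac p3.
\]
By \eqref{eq:second} and the Paley--Zygmund inequality, $\sum_{j\in\mathcal J}R_j\ge p/6$ with probability at least some universal $c_1>0$. By \eqref{eq:walls} and Markov's inequality, $\sum_jR_j^2\le Cp\sqrt\lambda$ with probability at least $1-c_1/2$. On the intersection of these events, which has probability at least $c_1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:active}
\#\{j\in\mathcal J:|T_j|>4\}\ge\frac{(\sum_{j\in\mathcal J}R_j)^2}{\sum_jR_j^2}\ge\frac{cp}{\sqrt\lambda}.
\end{equation}

\emph{Step 4: long moves are rejected.} Let $z=\lambda^{-1/4}v$ and
\[
\Delta_z=U(X+z)+U(X-z)-2U(X)\ge0.
\]
For $|t|>4$ and every $u$, one has $w(t+u)+w(t-u)-2w(t)\ge\lambda u^2/2$. On the event \eqref{eq:active}, therefore,
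\[
\Delta_z\ge\frac\lambda2\cdot\frac{\delta^2}{4p\sqrt\lambda}\cdot\frac{cp}{\sqrt\lambda}\ge c.
\]
It follows that
\[
\omega(2z)\le\int\sqrt{f(x+z)f(x-z)}\,dx=\E e^{-\Delta_z/2}\le1-c.
\]
This holds for every unit $v$. Lemma~\ref{lem:overlap}, with $r=2\lambda^{-1/4}$, and \eqref{eq:trace} give $\Gap(P)\le C/(p\sqrt\lambda)\le C/(p\sqrt\kappa)$. \qed

\subsection{Proof of Proposition~\ref{prop:both}}
\label{app:both}

(i) Let $U(x)=\sum_iu(x_i)+\text{const}$, where $u(0)=u'(0)=0$, $u''=\kappa$ on $[-1/\kappa,1/\kappa]$ and $u''=1$ elsewhere. Then
\[
\tfrac12\min\{\kappa t^2,|t|\}\le u(t)\le\tfrac12t^2+|t|.
\]
The upper bound shows that each coordinate has density at most $C$, so $\Sigma\succeq cI$. Let $\sigma^2$ be the smallest eigenvalue of $S$. The corresponding linear function gives $\Gap(P)\le C\sigma^2$.

Indicators of shrinking balls about the origin give $\Gap(P)\le\alpha(0)$, where $\alpha(0)$ is the acceptance probability from the origin. Write a $N(0,S)$ increment as $\sigma Z$ plus an independent vector. By (F3), the function $y\mapsto\E\exp\{-\sum_iu(y_i+\sigma Z_i)\}$ is even and log-concave, so it is maximal at $y=0$. Hence
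\[
\alpha(0)\le\big(\E e^{-u(\sigma Z_1)}\big)^p\le\exp\big(-cp\min\{\kappa\sigma^2,\sigma,1\}\big).
\]
Let $C_1$ be a large universal constant. If $\sigma^2\ge C_1(\log p)^2/(p\kappa)$, then the right side is at most $Cp^{-2}\le C/(p\kappa)$, since $\kappa\le p$. Otherwise the bound $\Gap(P)\le C\sigma^2$ suffices.

(ii) Let $F$ be Gaussian with covariance $\operatorname{diag}(1,1/\kappa,\ldots,1/\kappa)$. Write $z=r\theta$ with $\|\theta\|=1$. Then $\omega(z)\le\exp\{-\kappa r^2(1-\theta_1^2)/8\}$, so
\[
z_1^2\,\omega(z)\le\frac{C\theta_1^2}{\kappa(1-\theta_1^2)}.
\]
For $\theta$ uniform on the sphere, $\E[\theta_1^2/(1-\theta_1^2)]=1/(p-3)$. The test function $g(x)=x_1$ now gives $\Gap(P)\le C/(p\kappa)$. \qed

\end{appendices}
\end{document}
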